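\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rwtheorem}{Theorem (Ren and Wang)}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\yy}{\overline{y}}
\newcommand{\intd}[1]{\,\mathrm{d}#1}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dimp}{\dim_{\mathrm{P}}}
\newcommand{\dimf}{\dim_{\mathrm{F}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\e}{e}

\begin{document}
\title{Fourier dimension of polynomial images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Borel set of real numbers with Hausdorff and packing dimension $s$ is shown
to be mapped by almost every polynomial of degree $k$ onto a set of positive
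Fourier dimension if $s > 2/(k(k+1))$, and this threshold is exact. The Fourier
dimension that can be guaranteed for such a set after a
$C^\infty$-diffeomorphism is of order $s^{3/2}$. For arbitrary Borel sets it is
at least $s^2/4$. The main step is a sharp $L^p$-estimate, for every $p \geq 2$
and every $k$, for the Fourier transform of a regular $s$-dimensional measure on
a non-degenerate curve in $\rea^k$.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{Fourier dimension} of a Borel set $F \subset \rea$ is the supremum of
those $t \in [0,1]$ for which $F$ carries a probability measure with Fourier
transform $O(|\xi|^{-t/2})$. It never exceeds the Hausdorff dimension. It can
be made smaller by arithmetic structure in $F$, and such structure can be
destroyed by a non-linear change of variable. Ekstr\"om \cite{ekstrom} proved
that any set of Hausdorff dimension $s$ has a $C^{m+\alpha}$-diffeomorphic image
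of Fourier dimension at least $s/(m+\alpha)$. His maps contain fresh randomness
at every scale, and the bound tends to $0$ as $m$ grows. He asked whether the
bound is sharp, and whether $C^\infty$-diffeomorphisms can change the Fourier
dimension at all.

This paper shows that finitely many random parameters are enough to produce
Fourier decay. For sets whose Hausdorff and packing dimensions agree, it
determines how many are needed: almost every polynomial of degree $k$ gives an
image of positive Fourier dimension if
	$$
	s + 2s + \ldots + ks > 1,
	$$
and otherwise it can happen that no polynomial of degree $k$ does. The Fourier
dimension obtained in this way is of order $s^{3/2}$, and in general no
$C^\infty$-diffeomorphism does better by more than a constant factor.

These statements come from a mean value theorem for fractal measures. If $\mu$
is a regular $s$-dimensional measure on the curve $(x, x^2, \ldots, x^k)$, or on
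any other non-degenerate curve in $\rea^k$, then
	$$
	\int_{|\xi| \leq R} |\widehat\mu(\xi)|^p \intd\xi
	\lesssim R^{k - \sum_{j=1}^k \min(js, 1) + \varepsilon}
	\qquad \text{for } p = 1 + \sum_{j=1}^k j \min(j, 1/s).
	$$
Neither $p$ nor the power of $R$ can be lowered. For small $s$ the exponent of
decay is $sk(k+1)/2$, whereas the fact that sums of $k$ points of the curve fill
an open set accounts only for $sk$.

For sets of which only the Hausdorff dimension is known, the results proved here
are weaker: degree $k > 1/s$ is enough, and the Fourier dimension can be made at
least $s^2/4$. It is left open whether the assumption on the packing dimension
can be removed from the sharp results.

\subsection{Related work}
Sets of large Fourier dimension were first constructed at random, by Salem
\cite{salem} and, as images under Gaussian processes, by Kahane \cite{kahane}.
Their passage from moments to almost sure decay is used here too. Averaged
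Fourier decay was applied to typical projections by Fraser and de Orellana
\cite{fdo}.

Kaufman \cite{kaufman} proved that $C^2$-maps with positive second derivative
send certain Cantor measures to measures with polynomial Fourier decay, so it is
known that smooth maps can change the Fourier dimension. His theorem has been
extended to large classes of self-similar measures, with explicit exponents in
many cases \cite{ms, bb, by}. Those results apply to individual maps, but they
depend on self-similarity.

Orponen \cite{orponen} studied $L^p$-means of the Fourier transforms of
$s$-dimensional Frostman measures on the parabola. Orponen, Puliatti and
Py\"or\"al\"a \cite{opp} proved that the exponent of decay approaches
$\min(3s, 1+s)$ as $p \to \infty$. This implies the case $k = 2$ of the
threshold above, even for general Borel sets. Estimates for $p = 6$ were given
by Demeter and Wang \cite{dw} and by Yi \cite{yi}, whose exponent is sharp for
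$s \geq 2/3$. Decoupling for fractal subsets of the parabola is studied in
\cite{chang, df}. In $\rea^k$, the estimate above for arc length measure
($s = 1$) follows from Drury's restriction theorem \cite{drury}. For self-similar
measures on non-degenerate curves, Algom and Khalil \cite{ak} bounded the
integral by $R^\varepsilon$ for some $p$ that depends on $\varepsilon$ and on the
measure.

As in \cite{opp}, the geometric input below is the Furstenberg set theorem of
Ren and Wang \cite{rw}, which builds on work of Orponen and Shmerkin \cite{os}.
The idea of describing a multi-scale configuration by a Lipschitz function
comes from Keleti and Shmerkin \cite{ks}. Submodularity for anisotropic boxes
has been exploited by Cohen, Pohoata and Zakharov \cite{cpz} and by B\'enard
and He \cite{bh}.

\subsection{Some definitions and notation}
Let $\e(y) = e^{2\pi i y}$ and
$\widehat\mu(\xi) = \int \e(-\xi \cdot x) \intd\mu(x)$. The image of a measure
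$\mu$ under a map $f$ is written $f\mu$, and $\|\mu\|$ is the total mass of
$|\mu|$. Hausdorff, packing and Fourier dimension are denoted by $\dimh$,
$\dimp$ and $\dimf$. The least number of intervals of length $r$ that cover a
set $F$ is $N(F, r)$. The notation $A \lesssim B$ means that $A = O(B)$, and
$x_+ = \max(x, 0)$. ``Almost every polynomial'' refers to Lebesgue measure on
the coefficients.

Throughout, $s \in (0,1]$ and
	$$
	s_j = \min(js, 1), \qquad
	\sigma_k = \sum_{j=1}^k s_j, \qquad
	p_k = 1 + \frac1s \sum_{j=1}^k j s_j.
	$$
Note that $\sigma_k > 1$ if and only if $s > 2/(k(k+1))$.

\section{Constructions and main results}
\begin{theorem} \label{mainthm}
Let $F$ be a Borel subset of $\rea$ with $\dimh F = \dimp F = s$, and let
$k \geq 2$. Then almost every polynomial $P$ of degree $k$ satisfies
	$$
	\dimf P(F) \geq \max_{2 \leq j \leq k} \frac{2(\sigma_j - 1)}{p_j}.
	$$
In particular $\dimf P(F) > 0$ if $s > 2/(k(k+1))$.
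\end{theorem}

For $j = \lfloor \sqrt{6/s} \rfloor$ the bound is
$(\sqrt{2/3} + o(1)) s^{3/2}$ as $s \to 0$. When $k$ is odd, the polynomials of
degree $k$ with positive derivative form a non-empty open set, so $P$ can be
chosen to be a diffeomorphism of $\rea$.

\begin{theorem} \label{borelthm}
Let $F$ be any Borel subset of $\rea$ with $\dimh F = s$. Then almost every
polynomial $P$ of degree $k$ satisfies
	$$
	\dimf P(F) \geq \max_{1 \leq j \leq k} \frac{2(js - 1)}{j(j+1)}.
	$$
In particular some polynomial diffeomorphism $P$ has $\dimf P(F) \geq s^2/4$.
\end{theorem}

\subsection{Regular measures on curves}
A $C^{k+1}$-curve $\gamma: [0,1] \to \rea^k$ is \emph{non-degenerate} if
$\gamma'(x), \ldots, \gamma^{(k)}(x)$ are linearly independent for every $x$.
The main example is the \emph{moment curve} $\gamma_k(x) = (x, \ldots, x^k)$. A
complex measure $\nu$ on $[0,1]$ will be called \emph{$(s,\eta)$-regular} with
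constant $A$ if
	$$
	|\nu|(I) \leq A |I|^{s - \eta}
	\qquad \text{and} \qquad
	N(I \cap \supp\nu, r) \leq A r^{-\eta} \left( |I| / r \right)^s
	$$
whenever $I$ is an interval and $0 < r \leq |I| \leq 1$.

\begin{theorem} \label{lpthm}
Let $\gamma$ be a non-degenerate curve in $\rea^k$, let $2 \leq j \leq k$ and
let $\varepsilon > 0$. There is some $\eta > 0$ such that
	$$
	\int_{|\xi| \leq R} |\widehat{\gamma\nu}(\xi)|^{p_j} \intd\xi
	\lesssim R^{k - \sigma_j + \varepsilon}
	$$
for every $(s,\eta)$-regular measure $\nu$ and every $R \geq 1$. The implied
constant depends on $\nu$ only through $A$.
\end{theorem}

By H\"older's inequality, the $p$th power then has integral
$O(R^{k - \phi(p) + \varepsilon})$ for any $p \geq 2$, where
	$$
	\phi(p) = \min\left( \sigma_k, \,
	\min_{2 \leq j \leq k} \Big( \sigma_j + \frac{s}{j} (p - p_j) \Big) \right).
	$$
The graph of $\phi$ joins $(0,0), (p_2, \sigma_2), \ldots, (p_k, \sigma_k)$ by
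line segments and is horizontal after that.

If a probability measure $\lambda$ is $(s,\eta)$-regular for every $\eta > 0$,
as Ahlfors regular measures are, then the proof of Theorem~\ref{mainthm} gives
the stated decay for $P\lambda$ itself. For instance, almost every cubic image
of the ternary Cantor measure has Fourier dimension greater than $0.328$.

\subsection{A set $E$ that resists smooth maps} \label{setsec}
For $\ell \geq 1$ let $n_\ell = 2^{2^\ell}$ and
$b_\ell = \lfloor (1 - 1/\ell) s \sqrt{n_\ell} \rfloor$. Divide the integers in
$(n_\ell, n_{\ell+1}]$ into consecutive blocks of length $\sqrt{n_\ell}$, and
select the first $b_\ell$ integers of each block. Let $D$ be the set of all
selected integers, and let
	$$
	E = \Big\{ \sum_{i \in D} \omega_i 2^{-i}; \, \omega_i \in \{0,1\} \Big\}.
	$$
Let $\lambda_E$ be the measure on $E$ for which the $\omega_i$ are independent
and unbiased. Since $\#(D \cap [1,i]) = (s + o(1)) i$, the set $E$ has
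Hausdorff and packing dimension $s$, and $\lambda_E$ is $(s,\eta)$-regular for
every $\eta > 0$.

\begin{theorem} \label{examplethm}
If $s \leq 2/(k(k+1))$ then $\dimf P(E) = 0$ for every polynomial $P$ of degree
$k$. For any $s$,
	$$
	\dimf f(E) \leq \frac{3}{\sqrt2} \, s^{3/2}
	$$
whenever $f: \rea \to \rea$ is a $C^\infty$-diffeomorphism or a real analytic
function.
\end{theorem}

\begin{theorem} \label{sharpthm}
Let $k \geq 2$, $p \geq 2$ and $\varepsilon > 0$. For arbitrarily large $R$
there is a restriction $\nu$ of $\lambda_E$ to a Borel set such that
	$$
	\int_{|\xi| \leq R} |\widehat{\gamma_k\nu}(\xi)|^p \intd\xi
	\geq R^{k - \phi(p) - \varepsilon}.
	$$
\end{theorem}

\section{Proof of Theorem~\ref{lpthm}}
The idea is to pick at random a frequency $\Xi$ where $\widehat{\gamma\nu}$ is
large and a point $x$ that contributes to this value, and to examine the digits
of the derivatives of $\Xi \cdot \gamma$ at $x$. Orthogonality shows that the
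digits of the first derivative lack entropy. The Furstenberg set theorem shows
that the deficit grows from each derivative to the next. Adding up the deficits
bounds the entropy of $\Xi$.

\subsection{Reduction to a counting problem}
It is enough to treat $j = k$. Indeed, near any point some $j$ of the
coordinates of $\gamma$ form a non-degenerate curve in $\rea^j$, and fixing the
other coordinates of $\xi$ only multiplies $\nu$ by a function of modulus $1$.
After cutting $[0,1]$ into short intervals and reparametrising them, it may also
be assumed that for all $x, x'$ the first coordinate of $\gamma'(x')$ in the
basis $\gamma'(x), \ldots, \gamma^{(k)}(x)$ lies in $[1/2, 2]$.

Suppose that the theorem fails for some $\varepsilon$. Then there is a sequence
of numbers $R \to \infty$, and for each of them a measure $\nu$ that is
$(s, o(1))$-regular with constant $R^{o(1)}$, such that the integral exceeds
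$R^{k - \sigma_k + \varepsilon}$. In particular $\|\nu\| \leq R^{o(1)}$, and
	\begin{align}
	|\nu|(I) &\leq R^{-s + o(1)} && \text{if } |I| \leq 1/R, \label{masseq} \\
	N(I \cap \supp\nu, r) &\leq R^{o(1)} (|I|/r)^s
	&& \text{if } 1/R \leq r \leq |I| \leq 1. \label{covereq}
	\end{align}
Subsequences will be taken without comment. The set where
$|\widehat{\gamma\nu}| < 1/R$ contributes $O(R^{k - \sigma_k})$ to the integral,
and the rest splits into $O(\log R)$ dyadic level sets. Thus there are
$\beta \in [0,1]$ and $1$-separated sets $\bad \subset \{|\xi| \leq R\}$ such
that $|\widehat{\gamma\nu}| \geq A_0 = R^{-\beta + o(1)}$ on $\bad$ and
	\begin{equation} \label{contraeq}
	\lim \log_R \#\bad > k - \sigma_k + p_k \beta.
	\end{equation}
The rest of the section shows that this is impossible.

\subsection{A random pair $(\Xi, x)$}
For $\xi \in \rea^k$ let $\xi_j(x) = \xi \cdot \gamma^{(j)}(x)$, and let
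	$$
	\cone = \left\{ (\yy, t) \in \rea^k \times \rea; \,
	y_{j+1} - y_j \leq t \text{ for } j < k \text{ and }
	y_j - y_k \leq t \text{ for } j \leq k \right\}.
	$$
This is a convex cone on which $t \geq 0$. Write
$\gamma^{(k+1)} = \sum_j c_j \gamma^{(j)}$ with continuous $c_j$. The vector
$Y(x) = (R^{-y_j} \xi_j(x))_{j=1}^k$ satisfies
	\begin{equation} \label{odeeq}
	Y_j' = R^{y_{j+1} - y_j} Y_{j+1} \quad (j < k), \qquad
	Y_k' = \sum_{j=1}^k c_j R^{y_j - y_k} Y_j.
	\end{equation}
If $(\yy, t) \in \cone$ then all coefficients are $O(R^t)$. By Gr\"onwall's
inequality it follows that
	\begin{equation} \label{transporteq}
	|Y(x')| \lesssim |Y(x)| \qquad
	\text{if } (\yy, t) \in \cone \text{ and } |x - x'| \lesssim R^{-t}.
	\end{equation}

Let $M$ be an integer that tends to infinity sufficiently slowly with $R$.
Increasing $R$ by a factor of at most $2$, assume that $R = K^M$ for an integer
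$K$, and let $W = K^{1/M}$. Then
	\begin{equation} \label{losseq}
	(MW \log R)^{O(M)} = R^{o(1)}.
	\end{equation}

Let $I$ be a half-open $K$-adic interval of length $K^{-i}$ with left endpoint
$x_I$. Its \emph{children} are its $K$-adic subintervals of length $K^{-i-1}$.
A \emph{small box} of $I$ is a unit lattice cube in the coordinates
$(K^{-ij} \xi_j(x_I))_{j=1}^k$. Group the small boxes into \emph{long boxes},
each consisting of $K$ small boxes that are consecutive in the first
coordinate. Let
	$$
	\|\xi\|_I = \max_j \sup_{x \in I} |I|^j |\xi_j(x)|
	\qquad \text{and} \qquad
	S_I(\xi) = \int_I \e(-\xi \cdot \gamma(x)) \intd\nu(x).
	$$
By \eqref{transporteq} a small box has diameter $O(1)$ in this norm. Also
$\|\xi\|_J \leq \|\xi\|_I / K$ for each child $J$ of $I$.

\begin{lemma} \label{orthlemma}
Let $B$ be a long box of $I$, and let $B^*$ be the closed concentric box that is
$W$ times as large. If $\mathcal{C}$ is a set of children of $I$ such that
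$\max_{B^*} |S_J| \geq R^{-3}$ for each $J \in \mathcal{C}$, then
	$$
	\sum_{b \subset B} \sup_b \Big| \sum_{J \in \mathcal{C}} S_J \Big|^2
	\lesssim K \sum_{J \in \mathcal{C}} \max_{B^*} |S_J|^2,
	$$
where the first sum is over small boxes.

\begin{proof}
Use the coordinates in which the small boxes are unit cubes, and remove the
common factor $\e(-\xi \cdot \gamma(x_I))$. By Taylor's formula the spectra of
the $S_J$ then lie in a fixed ball. By the assumption on $\gamma'$, their
projections to the first axis lie in non-overlapping intervals of length
comparable to $1/K$. Let $\psi$ be a Schwartz function adapted to $B$, with
$|\psi| \geq 1$ on $B$ and spectrum in $[-1/K, 1/K] \times [-1,1]^{k-1}$. The
spectra of the $\psi S_J$ have bounded overlap. By the Plancherel--P\'olya
inequality and Plancherel's theorem, the left side is therefore at most a
constant times $\sum_J \int |\psi S_J|^2$. Finally $\int |\psi|^2 \lesssim K$,
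the integral of $|\psi|^2$ outside $B^*$ is at most $R^{-10}$ if $M$ grows
slowly enough, and $|S_J| \leq R$.
\end{proof}
\end{lemma}

Let $\Xi$ be uniformly distributed on $\bad$. Random intervals $I_i$,
frequencies $\zeta^i$ and numbers $A_i$ with $|S_{I_i}(\zeta^i)| \geq A_i$ are
now defined for $0 \leq i \leq M$, starting from $I_0 = [0,1)$ and
$\zeta^0 = \Xi$. Let $B$ be the long box of $I_i$ that contains $\zeta^i$. For
each integer power $A$ of $2$, let $\mathcal{C}_A$ be the set of children $J$ of
$I_i$ such that $A \leq \max_{B^*} |S_J| < 2A$. The classes with
$A < A_i/(4K)$ contribute at most $A_i/2$ to $S_{I_i}(\zeta^i)$, and
$O(\log R)$ of the other classes are non-empty. Hence one can choose
$A_{i+1} \geq A_i / (4K)$ such that $\mathcal{C} = \mathcal{C}_{A_{i+1}}$
satisfies
	\begin{equation} \label{classeq}
	\Big| \sum_{J \in \mathcal{C}} S_J(\zeta^i) \Big| \gtrsim \frac{A_i}{\log R}.
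	\end{equation}
(Inductively, all $A_i$ are at least $R^{-3}$.) Pick $I_{i+1}$ uniformly at
random from $\mathcal{C}$, and let $\zeta^{i+1}$ be a point where
$|S_{I_{i+1}}|$ attains its maximum over $B^*$. Let $N_i$ be the power of $2$
with $N_i \leq \#\mathcal{C} < 2N_i$. At the end, let $x$ be the left endpoint
of $I_M$.

There are $R^{o(1)}$ possible values of the sequence of all $A_i$ and $N_i$.
Condition on the most likely one, and put
	$$
	g_i = \log_K N_i, \qquad
	d_i = \left( \log_K \frac{A_i^2}{N_i A_{i+1}^2} \right)_+.
	$$
By \eqref{classeq} and the triangle inequality $d_i \leq g_i + o(1)$, and by
\eqref{masseq}
	$$
	\frac1M \sum_{i < M} (d_i + g_i) \geq 2 \log_R \frac{A_0}{A_M}
	\geq 2(s - \beta) - o(1).
	$$
Let $g$ and $d$ be weak-$*$ limits of the step functions that equal $g_i$ and
$d_i$ on $[i/M, (i+1)/M)$ and vanish outside $[0,1)$. Then
	\begin{equation} \label{dgeq}
	0 \leq d \leq g, \qquad
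	\int_0^1 (d + g) \geq 2(s - \beta), \qquad
	\int_0^1 g \geq s - \beta.
	\end{equation}
Two more properties of the construction will be needed.
\begin{enumerate}[(a)]
\item Given $I_i$ and the long box that contains $\zeta^i$, there are
$O(K^{1 - d_i} \log^2 R)$ possibilities for the small box that contains
$\zeta^i$. This follows from \eqref{classeq} and Lemma~\ref{orthlemma}, since
these data determine $\mathcal{C}$.
\item $\|\zeta^i - \Xi\|_{I_i} \lesssim MW$. This holds since
$\|\zeta^{i+1} - \zeta^i\|_{I_i} \lesssim KW$, and so
$\|\zeta^{i+1} - \zeta^i\|_{I_{i+1}} \lesssim W$.
\end{enumerate}

\subsection{The entropy function $U$}
A random variable $Z$, depending on $R$, will be called \emph{uniform} if there
is a number $\ent(Z)$ such that $Z$ takes at most $R^{\ent(Z) + o(1)}$ values,
each with probability at most $R^{-\ent(Z) + o(1)}$. In that case $\ent(Z)$ is
the limit of the Shannon entropy of $Z$ to base $R$. Moreover, with probability
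$1 - o(1)$ the value taken by $Z$ has probability $R^{-\ent(Z) + o(1)}$. Write
$\ent(Z \mid Z') = \ent(Z, Z') - \ent(Z')$, and write $Z \sim Z'$ if each of
$Z$ and $Z'$ leaves $O(1)$ possibilities for the other.

Any countable family of variables $Z_1, Z_2, \ldots$ with $R^{O(1)}$ values
each can be made uniform by conditioning on events of probability $R^{-o(1)}$.
To see this, fix $m$. By the pigeonhole principle there are numbers $h_i$ and an
event of probability at least $c_m > 0$ on which the value of $Z_i$ has
probability between $R^{-h_i - 1/m}$ and $R^{-h_i}$, for all $i \leq m$.
Conditioned on that event, $Z_i$ takes at most $R^{h_i + 1/m}$ values, each
with probability at most $R^{-h_i}/c_m$. Now let $m \to \infty$ slowly, and
pass to a subsequence along which every $h_i$ converges.

For $(\yy, t) \in \cone$ let
	$$
	x_t = R^{-t} \lfloor R^t x \rfloor, \qquad
	V(\yy, t) = \left( x_t, \, \lfloor R^{-y_1} \Xi_1(x_t) \rfloor, \ldots,
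	\lfloor R^{-y_k} \Xi_k(x_t) \rfloor \right).
	$$
By \eqref{transporteq},
	\begin{equation} \label{joineq}
	V(\yy, t') \sim (V(\yy, t), x_{t'}) \qquad \text{for } t' \geq t.
	\end{equation}
It follows that the variables $V$ at two points of $\cone$ at distance $r$ leave
$O(R^{O(r)})$ possibilities for each other. So after conditioning to make them
uniform at all rational points of $\cone$, they are uniform at all points. Define
	$$
	U(\yy, t) = \ent(V(\yy, t)).
	$$
Derivatives with respect to $y_j$ and $t$ are written $\partial_j$ and
$\partial_t$.

\begin{lemma} \label{ulemma}
The function $U$ is Lipschitz on $\cone$, with $-1 \leq \partial_j U \leq 0$,
and has the following properties.
\begin{enumerate}[(i)]
\item $\partial_i \partial_j U \leq 0$ for $i \neq j$ and
$\partial_j \partial_t U \geq 0$, as distributions in the interior of $\cone$.
\item $U(0,0) = \lim \log_R \#\bad$. Where $y_j \geq 1$, the function does not
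depend on $y_j$, and where all $y_j \geq 1$ it equals $\ent(x_t) \leq st$.
\item For $t' \geq t$, the difference $U(\yy, t') - U(\yy, t)$ is
non-decreasing in $\yy$ and lies between $\int_t^{t'} g$ and $s(t' - t)$.
\item $1 + \partial_1 U \geq d(y_1)$ almost everywhere in the part of $\cone$
where $0 < y_1 < \min(t, 1)$ and $y_j < j y_1$ for $j \geq 2$.
\end{enumerate}

\begin{proof}
The first statement is clear from the definition. Part (i) says that further
conditioning does not increase entropy, in view of \eqref{joineq}. Part (ii)
follows from \eqref{covereq}, since $\bad$ is $1$-separated and $|\Xi| \leq R$.

The difference in (iii) equals $\ent(x_{t'} \mid V(\yy, t))$. This gives the
monotonicity, and the upper bound follows from \eqref{covereq} (for $t \geq 1$,
$x_t$ determines $x$). The pair $(\Xi, I_i)$ takes at most
$2^M N_0 \cdots N_{i-1} \#\bad$ values, each with probability at most
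$R^{o(1)} / (N_0 \cdots N_{i-1} \#\bad)$. Hence
$\ent(x_t \mid \Xi) = \int_0^t g$, and
	$$
	\ent(x_{t'} \mid V(\yy, t)) \geq \ent(x_{t'} \mid \Xi, x_t) = \int_t^{t'} g.
	$$

For (iv), let $(\yy, t)$ and $(\yy + h\unit_1, t)$ lie in the stated region, and
consider an $i \geq 1$ with $y_1 \leq i/M < (i+1)/M \leq y_1 + h$. Suppose that
$x_t$, $\lfloor K^{-i-1} \Xi_1(x_t) \rfloor$ and
$\lfloor R^{-y_j} \Xi_j(x_t) \rfloor$, $j \geq 2$, are known. Since $t > i/M$,
there are $O(1)$ possibilities for $I_i$. Since $y_j \leq ij/M$ and
	$$
	M^{-1} \big( (i+1, 2i, \ldots, ki), i \big) \in \cone,
	$$
\eqref{transporteq} confines $\Xi$ to $O(1)$ long boxes of $I_i$. Using (b),
then (a), and then (b) again, $\Xi$ is confined to
$(MW \log R)^{O(1)} K^{1 - d_i}$ small boxes. Each of these leaves $O(1)$
possibilities for $\lfloor K^{-i} \Xi_1(x_t) \rfloor$. Multiplying over $i$ and
using \eqref{losseq} gives
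	\[
	U(\yy, t) - U(\yy + h\unit_1, t) \leq \int_{y_1}^{y_1 + h} (1 - d). \qedhere
	\]
\end{proof}
\end{lemma}

\subsection{The derivatives of $U$ along a plane}
Let
	$$
	\pi(y, w) = \big( (y, y + w, \ldots, y + (k-1)w), w \big).
	$$
For $w \geq 0$ these points lie on the boundary of $\cone$, so Rademacher's
theorem says nothing about them. Its place is taken by
Lemma~\ref{ulemma}(i). Let $\rho$ be a smooth probability density supported in
a small neighbourhood of $((0, -1, \ldots, -1), 2)$, which is an interior point
of $\cone$, and let
	$$
	U_\delta(q) = \int U(q + \delta z) \rho(z) \intd z.
	$$
These functions are smooth on $\cone$, have uniformly bounded gradients and
satisfy (i). Let $G$ be a weak-$*$ limit of $\nabla U_\delta \circ \pi$ on
$\{w > 0\}$ along some sequence $\delta \to 0$.

\begin{lemma} \label{difflemma}
For almost every $(y,w)$ with $w > 0$, the function $U$ is differentiable
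relative to $\cone$ at $\pi(y,w)$, with gradient $G(y,w)$.

\begin{proof}
Let $\Pi = \pi(\rea^2)$, and regard $G$ as a function on a half of $\Pi$. Near a
point of $\Pi$ with $w > 0$, the cone $\cone$ agrees with
$\cone_0 = \{y_{j+1} - y_j \leq t \text{ for } j < k\}$, which is invariant
under translation by $\Pi$. Fix a smooth $\varphi \geq 0$ with compact support
in $\Pi \cap \{w > 0\}$. For small $z \in \cone_0$ consider the matrix
	$$
	H = \int_\Pi \nabla^2 U_\delta(q + z) \varphi(q) \intd q.
	$$
Integration by parts shows that $Hv = O(1)$ for each $v \in \Pi$, uniformly in
$z$ and $\delta$. Taking $v = ((1, \ldots, 1), 0)$ gives $\sum_j H_{ij} = O(1)$
and $\sum_j H_{tj} = O(1)$. The terms of the last sum are non-negative, so each
is bounded. Then $v = ((1, \ldots, k), 1)$ gives $\sum_j j H_{ij} = O(1)$, and
hence
	$$
	\sum_{i,j} (i - j)^2 H_{ij}
	= 2 \sum_i i^2 \sum_j H_{ij} - 2 \sum_i i \sum_j j H_{ij} = O(1).
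	$$
No term on the left is positive, so all off-diagonal entries of $H$ are bounded.
Since each mixed second derivative of $U_\delta$ has constant sign, its norm in
$L^1(\varphi)$ on $\Pi + z$ is bounded as well.

Now fix $z \in \cone_0$. For each coordinate $\alpha \in \{1, \ldots, k, t\}$
choose $v^\alpha \in \Pi$ with the same $\alpha$-coordinate as $z$. The
difference
$\partial_\alpha U_\delta(q + rz) - \partial_\alpha U_\delta(q + rv^\alpha)$ is
an integral of mixed derivatives, so its norm in $L^1(\varphi)$ is $O(r)$.
Integrating over $r \in [0,h]$ and passing to the weak limit gives
	$$
	\int_\Pi \Big| U(q + hz) - U(q)
	- \sum_\alpha z_\alpha \int_0^h G_\alpha(q + r v^\alpha) \intd r \Big|
	\varphi(q) \intd q \lesssim h^2.
	$$
Divide by $h$ and sum over $h = n^{-2}$. Together with Lebesgue's
differentiation theorem on lines, this shows that
$(U(q + hz) - U(q))/h \to G(q) \cdot z$ along that sequence for almost every
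$q$ with $\varphi(q) > 0$. Since $U$ is Lipschitz and consecutive values of $h$
have ratio tending to $1$, applying this to a countable dense set of $z$ proves
the lemma.
\end{proof}
\end{lemma}

At a point of differentiability let $u_j = 1 + \partial_j U \in [0,1]$. This is
the entropy deficit in the $j$th derivative. For all $y$ and all $w \geq 0$, let
$\tau(y,w)$ be the lower right Dini derivative of $U$ with respect to $t$ at
$\pi(y,w)$. Represent $g$ by the lower right Dini derivative of its primitive,
and change $d$ on a null set so that $0 \leq d \leq g$ everywhere. By
Lemma~\ref{ulemma}(iii), $\tau$ is non-decreasing in $y$ and
	\begin{equation} \label{taueq}
	g(w) \leq \tau(y,w) \leq s.
	\end{equation}
For $0 \leq w \leq 1$ put
	$$
	T(y,w) = \int_w^1 \tau(y,v) \intd v, \qquad
	a(y,w) = \big( d(y) - T_y(y,w) \big)_+,
	$$
where $T_y \geq 0$ is the upper right Dini derivative with respect to $y$. By the
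monotonicity of $\tau$, the function $a$ is non-decreasing in $w$. Also
$a(y,w) \leq g(y)$.

\begin{lemma} \label{sourcelemma}
For almost every $(y,w)$ with $0 < w < y < 1$, one has $u_1 \geq a$.

\begin{proof}
The signs of the mixed derivatives give
	$$
	\frac{\partial}{\partial w} (\partial_1 U_\delta \circ \pi)
	\leq \partial_1 \partial_t U_\delta \circ \pi
	\leq \frac{\partial}{\partial y} (\partial_t U_\delta \circ \pi),
	$$
and the last expression is non-negative. Thus
	$$
	\partial_1 U_\delta(\pi(y,w)) \geq \partial_1 U_\delta(\pi(y,y))
	- \frac{\partial}{\partial y} \int_w^1 \partial_t U_\delta(\pi(y,v)) \intd v.
	$$
For small $\delta$ and $z \in \supp\rho$, the point $\pi(y,y) + \delta z$ lies
in the region of Lemma~\ref{ulemma}(iv). So $1 + \partial_1 U_\delta(\pi(y,y))$
is bounded below by a mollification of $d$. In the limit,
$u_1 - d + \partial T / \partial y$ is a non-negative measure on the open
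triangle. Its absolutely continuous part has density $u_1 - d + T_y$.
\end{proof}
\end{lemma}

A non-empty $\delta$-separated set $X$ is a \emph{$(\delta, \alpha, C)$-set} if
each ball of radius $r \geq \delta$ contains at most $C r^\alpha \#X$ of its
points. Suppose that a measure on the $\delta$-grid of $[0,1]$ or $[0,1]^2$ has
mass at least $1/4$ and gives mass at most $Cr^\alpha$ to all such balls. Then
its support includes a $(\delta, \alpha, O(C))$-set, by the discrete Frostman
lemma \cite[Proposition~A.1]{fo}. The following is
\cite[Theorem~4.1]{rw}, with a line recorded by its slope and intercept.

\begin{rwtheorem}
For $\alpha \in (0,2]$, $\tau \in (0,1]$ and $\varepsilon > 0$ there is an
$\eta > 0$ such that the following holds for small $\delta$. Let
$X \subset [0,1]^2$ be a $(\delta, \alpha, \delta^{-\eta})$-set, and for each
$z \in X$ let $\Theta_z \subset [0,1]$ be a $(\delta, \tau, \delta^{-\eta})$-set.
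Then at least
	$$
	\delta^{-\tau - \min(\alpha, \, (\alpha + \tau)/2, \, 1) + \varepsilon}
	$$
discs of radius $\delta$ are needed to cover
$\{(\theta, z_1 + \theta z_2); \, z \in X, \, \theta \in \Theta_z\}$.
\end{rwtheorem}

\begin{lemma} \label{growthlemma}
Suppose that $w > 0$ and that $U$ is differentiable at $\pi(y,w)$. If $j < k$,
$u_j > 0$ and $\tau > 0$, then $u_{j+1} \geq \min(1, u_j + \tau)$.

\begin{proof}
Assume that $u_{j+1} < 1$, and let $\alpha = 2 - u_j - u_{j+1} > 0$. Take a small
$h > 0$ and put $\delta = R^{-h}$. Let $\yy$ have the same $j$th and $(j+1)$st
coordinates as $\pi(y,w)$, and let $y_{i+1} - y_i = w - h$ for $i \neq j$. Put
$V_0 = V(\yy, w)$ and $V_1 = V(\yy - h\unit_j, w + h)$. Let
$\theta = R^w(x - x_w)$, and let $z \in [0,1)^2$ consist of the fractional parts
of $R^{-y_j} \Xi_j(x_w)$ and $R^{-y_{j+1}} \Xi_{j+1}(x_w)$.

For this $\yy$, the coefficient in \eqref{odeeq} that links $Y_j'$ to $Y_{j+1}$
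is $R^w$, and all the others are $O(\delta R^w)$. So the matrix that takes
$Y(x_w)$ to $Y(x_{w+h})$ is, up to $O(\delta)$, the identity with an extra entry
$\theta$ in position $(j, j+1)$. Given $V_0$ and $V_1$, this matrix and the
integer part of $Y(x_w)$ are known exactly, and $Y_j(x_{w+h})$ is known up to
$\delta$. Therefore
	\begin{equation} \label{lineeq}
	V_0 \text{ and } V_1 \text{ determine } (\theta, z_1 + \theta z_2)
	\text{ up to } O(\delta).
	\end{equation}

Let $[\,\cdot\,]_r$ denote rounding down to the grid of mesh $R^{-r}$. By
\eqref{joineq}, $(V_0, V_1) \sim V_1$, and for $0 \leq r \leq h$
	\begin{align*}
	(V_0, [z]_r) &\sim V(\yy - r\unit_j - r\unit_{j+1}, w), \\
	(V_0, [z]_h, [\theta]_r) &\sim V(\yy - h\unit_j - h\unit_{j+1}, w + r).
	\end{align*}
All the arguments lie in $\cone$, within $O(h)$ of $\pi(y,w)$. So these
variables are uniform, and differentiability gives
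	\begin{gather*}
	\ent([z]_r \mid V_0) = \alpha r + o(h), \qquad
	\ent([\theta]_r \mid V_0, [z]_h) = \tau r + o(h), \\
	\ent(V_1 \mid V_0) = (1 - u_j + \tau) h + o(h).
	\end{gather*}

Given $\varepsilon > 0$, take $\eta \leq \varepsilon$ from the theorem of Ren
and Wang. Fix $h$ so small that the errors are less than $\eta h / 10$, and fix a
finite $(\eta h/10)$-dense set of $r \in [0,h]$. Let $\Omega$ be the event that,
for all these $r$, the values taken by the variables satisfy
	\begin{gather*}
	\prob([z]_r \mid V_0) \leq \delta^{-\eta/5} R^{-\alpha r}, \qquad
	\prob([\theta]_r \mid V_0, [z]_h) \leq \delta^{-\eta/5} R^{-\tau r}, \\
	\prob(V_1 \mid V_0) \geq \delta^{1 - u_j + \tau + \eta}.
	\end{gather*}
By uniformity $\prob(\Omega) \to 1$ as $R \to \infty$. Condition on a value of
$V_0$ for which $\Omega$ has probability at least $1/2$.

The values of $[z]_h$ with $\prob(\Omega \mid [z]_h) \geq 1/4$ account for a
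part of $\Omega$ of probability at least $1/4$. By the first inequality they
include a $(\delta, \alpha, \delta^{-\eta})$-set. For each of them, by the second
inequality, the values of $[\theta]_h$ that occur with it on $\Omega$ include a
$(\delta, \tau, \delta^{-\eta})$-set. By the third inequality $V_1$ takes at
most $\delta^{-(1 - u_j + \tau + \eta)}$ values on $\Omega$. Combining
\eqref{lineeq} with the theorem of Ren and Wang, and letting
$\varepsilon \to 0$, gives
	$$
	1 - u_j \geq \min\left( \alpha, \, \frac{\alpha + \tau}{2}, \, 1 \right).
	$$
Both $\alpha$ and $1$ are greater than $1 - u_j$. Thus
$2 - 2u_j \geq \alpha + \tau$, which means that $u_{j+1} \geq u_j + \tau$.
\end{proof}
\end{lemma}

By Lemmas~\ref{difflemma}--\ref{growthlemma} and induction on $j$,
$u_j \geq \min(1, j \min(a, \tau))$ at almost every point of the triangle
$0 < w < y < 1$. Since $\tau \leq s$, it follows that at those points
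	\begin{equation} \label{deficiteq}
	u_j \geq \frac{s_j}{s} \min(a, \tau), \qquad j = 1, \ldots, k.
	\end{equation}

\subsection{Integration along a staircase}
It remains to integrate the gradient of $U \circ \pi$ from $(0,0)$ to $(1,1)$.
The path is chosen so that $y$ increases where $a \leq \tau$, and $w$ increases
where $\tau \leq a$.

\begin{proof}[End of the proof of Theorem~\ref{lpthm}]
Call $v \in (0,1)$ \emph{good} if differentiability and \eqref{deficiteq} hold
at almost every point of the triangle on each of the lines $y = v$ and $w = v$.
Almost every $v$ is good. Fix $\kappa > 0$ and a good $v < \kappa$, and begin
the path with the segments from $(0,0)$ to $(v,0)$ and from $(v,0)$ to $(v,v)$.

Suppose that the path has reached $(y_*, w_*)$, where $w_* \leq y_* < 1$ and
$w_*$ is good. Consider the good $y \in (y_*, 1)$ such that
	$$
	a(y, w_*) > \tau(y_*, w_*) + \kappa.
	$$
If there are none, continue to $(1, w_*)$ and then to $(1,1)$, and stop.
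Otherwise let $y^*$ be one of them, within $\kappa^2$ of their infimum. Next
consider the good $w \in (w_*, y^*]$ such that
	$$
	\tau(y^*, w) \geq a(y^*, w_*).
	$$
There is at least one, since $\tau(y^*, y^*) \geq g(y^*) \geq a(y^*, w_*)$. Let
$w^*$ be one of them, within $\kappa^2$ of their infimum. Continue the path to
$(y^*, w_*)$ and then to $(y^*, w^*)$, and repeat.

Since $\tau(y^*, w^*) > \tau(y_*, w_*) + \kappa$, the construction stops after
at most $1/\kappa$ rounds. Leave aside the final segment on $y = 1$, and a
further part of the path of length $O(\kappa)$. On what remains,
\eqref{deficiteq} holds, and the monotonicity of $\tau$ in $y$ and of $a$ in $w$
gives
	\begin{equation} \label{patheq}
	\begin{aligned}
	\min(a, \tau) &\geq a - \kappa && \text{where $y$ increases}, \\
	\min(a, \tau) &= \tau && \text{where $w$ increases}.
	\end{aligned}
	\end{equation}

Let $\mathcal{A} = \int a \intd y$ and $\mathcal{T} = \int \tau \intd w$, taken
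along the whole path. The function $T$ goes from $T(0,0) \geq \int_0^1 g$ to
$T(1,1) = 0$, and it decreases by $\mathcal{T}$ in total on the segments where
$w$ increases. So its total increase on the other segments is at most
$\mathcal{T} - \int_0^1 g$, and this is an upper bound for $\int T_y \intd y$.
Together with \eqref{dgeq} and \eqref{taueq} this shows that
	\begin{equation} \label{budgeteq}
	\mathcal{A} + \mathcal{T} \geq \int_0^1 (d + g) \geq 2(s - \beta)
	\qquad \text{and} \qquad
	\mathcal{T} \geq s - \beta.
	\end{equation}

Write $y_j = y + (j-1)w$. By Lemma~\ref{ulemma}(ii), $U(\pi(1,1)) \leq s$, and
on the final segment $\mathrm{d}U = \tau \intd w$. Elsewhere
	$$
	\mathrm{d}U = \tau \intd w - \sum_{j=1}^k (1 - u_j) \intd y_j
	$$
at points of differentiability. Here $1 - u_j = 0$ if $y_j > 1$, and in any case
\eqref{deficiteq} gives
	$$
	1 - u_j \leq 1 - s_j + \frac{s_j}{s} \big( s - \min(a, \tau) \big).
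	$$
Since $y_j$ starts at $0$ and never decreases, \eqref{patheq} implies that
	\begin{align*}
	U(0,0) &\leq s - \mathcal{T} + \sum_{j=1}^k \Big( 1 - s_j + \frac{s_j}{s}
	\big( (s - \mathcal{A}) + (j-1)(s - \mathcal{T}) \big) \Big) + O(\kappa) \\
	&= k - \sigma_k + \frac{\sigma_k}{s} (2s - \mathcal{A} - \mathcal{T})
	+ \Big( p_k - \frac{2\sigma_k}{s} \Big) (s - \mathcal{T}) + O(\kappa).
	\end{align*}
The coefficient $p_k - 2\sigma_k/s = \sum_{j \geq 3} (j-2) s_j / s$ is
non-negative. So \eqref{budgeteq} gives $U(0,0) \leq k - \sigma_k + p_k \beta$
when $\kappa \to 0$. By Lemma~\ref{ulemma}(ii), this contradicts
\eqref{contraeq}.
\end{proof}

\section{Proof of Theorem~\ref{mainthm} and Theorem~\ref{borelthm}}
\begin{lemma} \label{projlemma}
Let $\lambda$ be a probability measure on $[0,1]$. Suppose that for some
$p \geq 1$ and $\sigma > 1$,
	$$
	\int_{|\xi| \leq R} |\widehat{\gamma_k\lambda}(\xi)|^p \intd\xi
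	\lesssim R^{k - \sigma} \qquad \text{for } R \geq 1.
	$$
Then almost every polynomial $P$ of degree $k$ satisfies
$|\widehat{P\lambda}(r)| \lesssim |r|^{-t/2}$ for all $0 < t < 2(\sigma - 1)/p$.

\begin{proof}
The constant term is irrelevant, so let $P = \omega \cdot \gamma_k$ with
$\omega \in \rea^k$. Then $\widehat{P\lambda}(r) = \widehat{\gamma_k\lambda}(r\omega)$,
and for every $M \geq 1$
	$$
	\int_{|\omega| \leq M} \int_{|r| \geq 1}
	|\widehat{P\lambda}(r)|^p |r|^{pt/2} \intd r \intd\omega
	\lesssim \int_{|r| \geq 1} |r|^{pt/2 - \sigma} \intd r < \infty.
	$$
Thus $(1 + |r|)^{t/2} \widehat{P\lambda}(r)$ is in $L^p$ for almost every
$\omega$. Since $P\lambda$ has compact support, $\widehat{P\lambda}$ equals its
own convolution with some Schwartz function. H\"older's inequality then shows
that $(1 + |r|)^{t/2} \widehat{P\lambda}(r)$ is bounded. Countably many values
of $t$ suffice.
\end{proof}
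\end{lemma}

An affine change of variable preserves null sets of polynomials, so any
compactly supported measure below may be assumed to live on $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Given $j$ and $\varepsilon$, take $\eta < s$ from Theorem~\ref{lpthm}. By
Frostman's lemma, some compact subset of $F$ carries a probability measure $\mu$
with $\mu(I) \lesssim |I|^{s - \eta/2}$. Since $\dimp F \leq s$, the upper local
dimension of $\mu$ is at most $s$ almost everywhere (see
\cite[Chapter~2]{falconer}). Hence there is a compact $F' \subset F$ of positive
measure such that
	$$
	\mu([x - r, x + r]) \gtrsim r^{s + \eta/2}
	$$
uniformly for $x \in F'$ and $r \leq 1$. For $r \leq |I|$, an $r$-separated
subset of $F' \cap I$ then has $O(|I|^{s - \eta/2} r^{-s - \eta/2})$ points. So
the normalised restriction of $\mu$ to $F'$ is $(s,\eta)$-regular.
Theorem~\ref{lpthm} and Lemma~\ref{projlemma} give
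$\dimf P(F) \geq 2(\sigma_j - \varepsilon - 1)/p_j$ for almost every $P$. Now
let $\varepsilon \to 0$ along a sequence.
\end{proof}

The other proof uses the decoupling theorem of Bourgain, Demeter and Guth
\cite[Theorem~1.2]{bdg}. It states that if $[0,1]$ is divided into intervals $J$
of length $R^{-1/j}$, and $\nu_J$ is a complex measure on $J$, then for
$p = j(j+1)$ and every $\varepsilon > 0$
	$$
	\Big\| \sum_J \widehat{\gamma_j \nu_J} \Big\|_{L^p(|\xi| \leq R)}^2
	\lesssim R^\varepsilon \sum_J
	\big\| \widehat{\gamma_j \nu_J} \big\|_{L^p((1 + |\xi|/R)^{-100j})}^2.
	$$
(The case of measures follows from that of functions by weak approximation.)

\begin{proof}[Proof of Theorem~\ref{borelthm}]
Let $0 < t < s$, and let $\lambda$ be a probability measure on a compact subset
of $F$ with $\lambda(I) \lesssim |I|^t$. It will be shown by induction on $j$
that for every $\varepsilon > 0$,
	\begin{equation} \label{inducteq}
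	R^{-j} \int_{|\xi| \leq R} |\widehat{\gamma_j \nu}(\xi)|^{j(j+1)} \intd\xi
	\lesssim R^{\varepsilon - jt} \|\nu\|^{j(j+1)/2}
	\end{equation}
uniformly for complex measures $\nu$ with $|\nu| \leq \lambda$. This class is
closed under multiplication by functions of modulus $1$. So \eqref{inducteq}
implies the same bound for averages over all balls of radius $R$, and also with
$\gamma_k$, $k \geq j$, in place of $\gamma_j$.

For $j = 1$, the left side of \eqref{inducteq} is at most a constant times
	$$
	\iint (1 + R|x - x'|)^{-2} \intd{|\nu|}(x) \intd{|\nu|}(x')
	\lesssim R^{-t} \|\nu\|.
	$$
For $j \geq 2$ it may be assumed that $R^{1/j}$ is an integer. Let $\nu_J$ be
the restrictions of $\nu$ to the intervals of length $R^{-1/j}$, so that
$\|\nu_J\|^j \lesssim R^{-t}$. Bounding $2j$ of the factors by $\|\nu_J\|$ and
using the case $j - 1$, the average of
$|\widehat{\gamma_j \nu_J}|^{j(j+1)}$ over any ball of radius $R$ is at most a
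constant times
	$$
	R^{\varepsilon - (j-1)t} \|\nu_J\|^{2j + j(j-1)/2}
	\lesssim R^{\varepsilon - jt} \|\nu_J\|^{j(j+1)/2}.
	$$
Decoupling now gives \eqref{inducteq}, since $\sum_J \|\nu_J\| = \|\nu\|$.

The first statement of the theorem follows from Lemma~\ref{projlemma} by letting
$t \to s$ and $\varepsilon \to 0$. For $j = \lceil 2/s \rceil$ the bound is at
least $s/(j+1) \geq s^2/4$.
\end{proof}

\section{Proof of Theorem~\ref{examplethm} and Theorem~\ref{sharpthm}}
The notation is that of Section~\ref{setsec}, with $n = n_\ell$ and
$\ell \to \infty$. Let $E_n$ be the set of points of $E$ with $\omega_i = 0$ for
all $i \leq n$. Then $E$ is a union of $2^{n(s + o(1))}$ translates of $E_n$,
which will be called \emph{cylinders}.

\begin{lemma} \label{digitlemma}
Fix positive integers $j$ and $r$. Uniformly for $1 \leq L \leq \ell^2$,
	\begin{multline*}
	\frac1n \log_2 N\left( \{ v_1^j + \ldots + v_r^j; \, v_i \in E_n \}, \,
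	2^{-nL} \right) \\
	\leq \min\big( (1 - 1/\ell) js, \, 1 \big) (L - j)_+ + o(1).
	\end{multline*}

\begin{proof}
The set lies in $[0, r 2^{-jn}]$, which gives the bound $(L-j)_+ + o(1)$. For
the other bound, put $q = \sqrt n$ and $b = b_\ell$. Every $v \in E_n$ is within
$2^{-n^2}$ of a sum $\sum_i c_i 2^{-iq - b}$ over $q \leq i < q^3$, with integers
$0 \leq c_i < 2^b$. Hence $v_1^j + \ldots + v_r^j$ is within $O(2^{-n^2})$ of a
sum
	$$
	\sum_{i \geq jq} c_i' \, 2^{-iq - jb}
	\qquad \text{with integers } 0 \leq c_i' \leq r n^{2j} 2^{jb}.
	$$
The terms with $i > Lq$ add up to $O(n^{2j} 2^{-nL})$. There are at most
$(L-j)_+ q + 1$ other terms, and each coefficient has $2^{jb + O(\log n)}$
possible values. The lemma follows since $bq \leq (1 - 1/\ell) sn$ and
$Lq \log n = o(n)$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{examplethm}]
Let $f$ be a $C^\infty$-diffeomorphism or a non-constant analytic function.
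Suppose that $f(E)$ carries a probability measure $\mu$ with
$|\widehat\mu(\xi)| \lesssim |\xi|^{-t/2}$, where $0 < t \leq 1$. Then $\mu$ has
no atoms, and $f$ has only finitely many critical points in $[0,1]$. After
multiplying $\mu$ by a smooth function, its support may therefore be assumed to
avoid the corresponding critical values.

Let $I$ be a cylinder for which $m = \mu(f(I))$ is largest, so that
$m \geq 2^{-n(s + o(1))}$. Let $\psi \geq 0$ be a translate and dilate of a
fixed smooth bump, equal to $1$ on $f(I)$ and supported in an interval of length
$O(2^{-n})$. This interval stays away from the critical values, so it meets the
images of only $O(1)$ cylinders, and $\|\psi\mu\| \lesssim m$. Since $t/2 < 1$,
the convolution of $|\xi|^{-t/2}$ with $|\widehat\psi|$ is $O(|\xi|^{-t/2})$
uniformly in $n$. Thus
	$$
	|\widehat{\psi\mu}(\xi)| \lesssim \min(m, |\xi|^{-t/2}).
	$$
Fix an integer $r > 2/t$. By Fourier inversion, the $r$-fold convolution of
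$\psi\mu$ has density $O(m^{r - 2/t})$. It gives mass at least $m^r$ to the
$r$-fold sumset $\Sigma = f(I) + \ldots + f(I)$. Hence the Lebesgue measure of
$\Sigma$ satisfies
	\begin{equation} \label{lowereq}
	\mathcal{L}(\Sigma) \gtrsim m^{2/t} \geq 2^{-n(2s/t + o(1))}.
	\end{equation}

Write $I = x_0 + E_n$ and expand $f$ around $x_0$; the coefficients are bounded
independently of $n$. If $f$ is a polynomial of degree $k$ and
$sk(k+1)/2 \leq 1$, then Lemma~\ref{digitlemma} with $L = \ell^2$ and
$j = 1, \ldots, k$ shows that $\Sigma$ is covered by
$2^{n((1 - 1/\ell)L + o(1))}$ intervals of length $2^{-nL}$. So
$\mathcal{L}(\Sigma) \leq 2^{-n(\ell - o(1))}$, which contradicts
\eqref{lowereq} for large $\ell$. This proves the first statement.

In general, take $L = \sqrt{2/s}$ and expand $f$ to order $J = \lfloor L \rfloor$.
The remainder is $O(2^{-nL})$, so Lemma~\ref{digitlemma} and \eqref{lowereq}
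give
	$$
	\frac{2s}{t} \geq L - s \sum_{j=1}^J j(L - j).
	$$
With $Q = J(J+1)$, the sum is
$QL/2 - Q(2J+1)/6 \leq QL/2 - Q^{3/2}/3 \leq L^3/6$, by the inequality of
arithmetic and geometric means. Thus $2s/t \geq 2L/3$, that is,
$t \leq 3 s^{3/2} / \sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpthm}]
Fix $L \geq 1$ and an integer $r \geq p/2$. Let $R = 2^{nL}$ and
$\Delta = \sum_{j=1}^k s_j (L - j)_+$, and let $\lambda_I$ be the restriction of
$\lambda_E$ to a cylinder $I$. By Lemma~\ref{digitlemma} and the binomial
theorem, the $r$-fold sumset of $\gamma_k(I)$ is covered by
$2^{n(\Delta + o(1))}$ balls of radius $1/R$. A probability measure $\mu$ that
is supported on $N$ such balls satisfies
$\int_{|\xi| \leq R} |\widehat\mu|^2 \gtrsim R^k / N$, by Plancherel's theorem
and the Cauchy--Schwarz inequality. Applying this to the normalised $r$-fold
convolution of $\gamma_k \lambda_I$ gives
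	$$
	\int_{|\xi| \leq R} |\widehat{\gamma_k \lambda_I}|^p
	\geq \|\lambda_I\|^{p - 2r} \int_{|\xi| \leq R} |\widehat{\gamma_k \lambda_I}|^{2r}
	\geq R^k 2^{-n(ps + \Delta + o(1))}.
	$$
Since $p \geq 2$, the average of $|\sum_I \pm \widehat{\gamma_k \lambda_I}|^p$
over all choices of signs is at least $\sum_I |\widehat{\gamma_k \lambda_I}|^p$.
So for some choice of signs, the positive or the negative part $\nu$ of
$\sum_I \pm\lambda_I$ satisfies
	$$
	\int_{|\xi| \leq R} |\widehat{\gamma_k \nu}|^p
	\geq R^{k - ((p-1)s + \Delta)/L - o(1)}.
	$$
For $L = j \in \{2, \ldots, k\}$ the quotient $((p-1)s + \Delta)/L$ equals
$\sigma_j + s(p - p_j)/j$, and it tends to $\sigma_k$ as $L \to \infty$. It can
therefore be made less than $\phi(p) + \varepsilon$.
\end{proof}

\end{document}
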